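\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\FF{{\mathbb F}}\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\GL}{GL}

\title{Powers of Two General Skew Forms\\ and Lattice Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We compute the Hilbert function of an exterior algebra modulo arbitrary powers of two general $2$-forms. Its values count lattice paths in a strip. With divided powers the same answer holds in every characteristic, and for an odd number of variables the quotient has a model that is free over the integers. The proof places the exterior algebra in a one-parameter family. Leading terms bound the quotient from above in every member of the family, and vertex operators bound it from below in the generic member.
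\end{abstract}

\maketitle

\section*{Introduction}

Let $\Lambda$ be the exterior algebra on $x_1,\dots,x_n$ over a field $\FF$. A $2$-form $f\in\Lambda$ has divided powers
$$
f^{(r)}=\sum_{|I|=2r}\Pf(f_I)\,x_I ,
$$
where $f_I$ is a principal submatrix of the alternating matrix of $f$ and $x_I$ is the product of the $x_i$, $i\in I$, in increasing order. They satisfy $f^r=r!\,f^{(r)}$ and do not depend on the coordinates. Write $J_a(f)$ for the ideal generated by the $f^{(r)}$ with $r\ge a$. In characteristic $0$ it is the principal ideal $(f^a)$. Our aim is to find the Hilbert function of $\Lambda/(J_a(f)+J_b(g))$ for general $f$ and $g$.

Fix integers $\alpha,\beta\ge1$ and $s\geq 0$, and put
$$
h=n-2s+\alpha+\beta .
$$
Let $c_s(\alpha,\beta)$ be the number of paths $P_0,\dots,P_n$ with steps $\pm1$ such that
$$
P_0=\alpha,\qquad P_n=h-\beta,\qquad 0<P_j<h\ \text{ for all } j .
$$

\begin{theorem}\label{main}
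Let $\FF$ be algebraically closed, of any characteristic, and let $f,g$ be general $2$-forms. For all $a,b\ge1$ and all $s$,
$$
\dim_\FF\bigl(\Lambda/(J_a(f)+J_b(g))\bigr)_s=c_s(2a,2b).
$$
\end{theorem}

Quotients of $\Lambda$ by one general form were studied by Moreno-Soc\'ias and Snellman \cite{MS}. Fr\"oberg and L\"ofwall \cite{FL} observed that two general $2$-forms already fail to have the naively expected Hilbert function. The case $a=b=1$ of Theorem~\ref{main} in characteristic $0$ was conjectured by Crispin Qui\~nonez, Lundqvist and Nenashev \cite{CLN}, who proved that the path count is an upper bound and determined many of the values. Boij and Lundqvist \cite[Section 5]{BL} recently restated that conjecture and proved its commutative counterpart, for $n+2$ squares of general linear forms. We know of no earlier formula for two higher powers, or for positive characteristic.

The numbers $c_s(\alpha,\beta)$ are Verlinde numbers for $\mathfrak{sl}_2$ at level $h-2$. Sturmfels and Xu \cite{SX} showed that such numbers govern powers of $n+2$ general linear forms in $n$ commuting variables. Our proof explains why they also occur for anticommuting variables: the two problems are specializations of a single one.

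\subsection*{Three examples}
For $n=2k+1$, rename the variables $x_1,\dots,x_k$, $y_0,\dots,y_k$. A general pair is then equivalent to
\begin{equation}\label{kron}
f=\sum_{i=1}^k x_iy_i,\qquad g=\sum_{i=1}^k x_iy_{i-1}.
\end{equation}

\noindent{\bf 1)} Let $n=5$ and $a=b=1$. The ten products of $f$ and $g$ with the variables might be expected to span the ten-dimensional space $\Lambda_3$. But $x_2f+x_1g=0$, and the Hilbert function is $1,5,8,1$. The last value counts the path $2,1,2,1,2,1$.
\medbreak

\noindent{\bf 2)} Let $n=7$ and $a=b=2$. Here $x_3f^{(2)}=x_1g^{(2)}$. The quotient has dimension $8$ in degree $5$, rather than $21-14=7$. There are indeed $8$ paths with seven steps from $4$ to $1$ in $\{1,2,3,4\}$.
\medbreak

\noindent{\bf 3)} The divided powers are needed. In characteristic $2$ the nonzero element $fg$ is annihilated by $f$ and $g$, so $\Lambda/(f,g)$ is nonzero in degree $n-4$. On the other hand $c_{n-4}(2,2)=0$ for $n\ge10$.

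\subsection*{How the paper is arranged}
Section~\ref{family} introduces the family of algebras and states a basis theorem for all of its members. In Section~\ref{leading} we show that the proposed basis spans, and in Section~\ref{vertex} we prove the matching lower bound for the dimension. Section~\ref{pairs} shows that the pairs of $2$-forms produced by the family are general, which gives Theorem~\ref{main}. Section~\ref{values} contains a closed formula, some values and two consequences.

\section{A family of algebras}\label{family}

Let $v$ be a nonzero element of a field, and let $A=A_v$ be the algebra with generators $x_1,\dots,x_n$ and relations
$$
x_i^2=0,\qquad x_jx_i=v\,x_ix_j\quad(i<j).
$$
The monomials $x_S$, for $S\subset[1,n]$, form a basis. The algebra is commutative for $v=1$, and it is $\Lambda$ for $v=-1$.

For $z=(z_1,\dots,z_n)$ put $z_I=\prod_{i\in I}z_i$ and
$$
e_r(z)=\sum_{|I|=r}z_Ix_I,\qquad e_r=e_r(\mathbf 1),\qquad \mathbf 1=(1,\dots,1).
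$$
Collecting terms gives
\begin{equation}\label{divided}
e_1(z)e_r(z)=e_r(z)e_1(z)=(1+v+\dots+v^r)\,e_{r+1}(z).
\end{equation}
We will use a right ideal, a left ideal, and the graded vector space they define together:
$$
R_\alpha(z)=\sum_{r\ge\alpha}e_r(z)A,\qquad
L_\beta(z)=\sum_{r\ge\beta}A\,e_r(z),
$$
$$
Q(z)=A/\bigl(R_\alpha(\mathbf 1)+L_\beta(z)\bigr).
$$
If no $y_i$ is zero, then $x_i\mapsto y_ix_i$ is an automorphism $\varphi_y$ of $A$. It takes $R_\alpha(\mathbf 1)+L_\beta(z)$ to $R_\alpha(y)+L_\beta(yz)$, where $yz$ is the coordinatewise product.

A subset $S$ with $s$ elements defines the path $P_j=\alpha+j-2|S\cap[1,j]|$. With $h$ as in the introduction,
$$
h-P_j=\beta+(n-j)-2|S\cap[j+1,n]| .
$$
We call $S$ and $x_S$ \emph{admissible} if $0<P_j<h$ for $0\le j\le n$. There are $c_s(\alpha,\beta)$ admissible monomials of degree $s$.

\begin{theorem}\label{basis}
Let $\FF$ be any field, let $v\in\FF^\times$, and let $z_1,\dots,z_n$ be indeterminates. For all $\alpha,\beta\ge1$, the admissible monomials form a basis of $Q(z)$ over $\FF(z)$.
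\end{theorem}

This is the combination of Propositions~\ref{upper} and~\ref{lower} below.

\section{Leading terms}\label{leading}

\begin{proposition}\label{upper}
In the situation of Theorem~\ref{basis}, the admissible monomials span $Q(z)$.
\end{proposition}

Lattice paths were used to describe leading terms in \cite{CLN}, and for one power of a linear form in $A_1$ in \cite{JLMOS}. We will degenerate our two ideals in opposite directions. The input is a form of the hard Lefschetz theorem that involves no division.

\begin{lemma}\label{lefschetz}
If $2m-n\ge\alpha\ge0$, then the part of $A$ of degree $m$ lies in $R_\alpha(\mathbf 1)$.
\end{lemma}

\begin{proof}
Write $R_\alpha=R_\alpha(\mathbf 1)$. The assertion is trivial if $\alpha=0$ or $n=0$. We assume $\alpha\ge1$ and use induction on $n$. Primes denote the corresponding objects in the first $n-1$ variables, and subscripts on $A'$ denote degrees. Thus $e_r=e'_r+e'_{r-1}x_n$, and by induction
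$$
A'_m\subset R'_{\alpha+1},\qquad A'_{m-1}\subset R'_{\alpha-1}.
$$
For $u\in A'_d$ we have
$$
e_r\,ux_n=e'_r\,ux_n,\qquad e_r\,u=e'_r\,u+v^d\,e'_{r-1}\,ux_n .
$$
The first identity gives $R'_\alpha x_n\subset R_\alpha$. The second, for $r\ge\alpha+1$, then gives $R'_{\alpha+1}\subset R_\alpha$. Hence $A'_m\subset R_\alpha$.

Now take $r=\alpha$ and $d=m-\alpha$ in the second identity. It shows that $e'_{\alpha-1}ux_n\in R_\alpha$. Since $R'_{\alpha-1}=e'_{\alpha-1}A'+R'_\alpha$, we get $A'_{m-1}x_n\subset R_\alpha$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Suppose that the path of $S$ has $P_j\le0$ for some $j$. Put $S'=S\cap[1,j]$ and $S''=S\setminus S'$. Then $2|S'|-j\ge\alpha$. Lemma~\ref{lefschetz}, applied to the first $j$ variables, gives a homogeneous element of $R_\alpha(\mathbf 1)$ congruent to $x_{S'}$ modulo $(x_{j+1},\dots,x_n)$. Multiplying it on the right by $x_{S''}$, we obtain
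$$
x_S+\sum_T\lambda_Tx_T\in R_\alpha(\mathbf 1),
$$
where every $T$ that occurs satisfies $T\cap[j+1,n]\supsetneq S''$. In particular $\sum_{i\in T}2^i>\sum_{i\in S}2^i$.

Let $t$ be an indeterminate and put $y_i=t^{2^i}$. Apply $\varphi_y$ and divide by $y_S$. The result is an element of $R_\alpha(y)$ with coefficients in $\FF[t]$ that is congruent to $x_S$ modulo $t$.

The map $x_i\mapsto x_{n+1-i}$ extends to an anti-automorphism of $A$. It permutes the monomials, fixes each $e_r$, and takes $R_\beta(\mathbf 1)$ to $L_\beta(\mathbf 1)$. So if $P_j\ge h$ for some $j$, the same argument gives an element of $L_\beta(y')$ congruent to $x_S$ modulo $t$, where $y'_i=y_{n+1-i}$.

Choose one such element for each inadmissible $S$. Together with the admissible monomials they form a basis of $A$ over $\FF(t)$, because they do so modulo $t$. Applying $\varphi_y^{-1}$, we see that the admissible monomials span $Q(y'/y)$. Spanning is expressed by the nonvanishing of a minor that is a polynomial in $z$, so it also holds for indeterminate $z$.
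\end{proof}

\section{Vertex operators and the lower bound}\label{vertex}

\begin{proposition}\label{lower}
Over any field, for every $v\ne0$ and every $z$, we have $\dim Q(z)_s\ge c_s(\alpha,\beta)$.
\end{proposition}

We will attach to each admissible path a linear functional on $Q(z)_s$, for generic $v$ and $z$. The functionals are matrix coefficients of products of $q$-vertex operators, as introduced by Frenkel and Reshetikhin \cite{FR}. Related deformations of conformal blocks were studied by Mukhin and Varchenko \cite{MV}.

\subsection{Notation}
Let $U$ be the quantum affine algebra of type $\widehat{\mathfrak{sl}}_2$ over $\QQ(q)$, without the degree operator. It has generators $E_i,F_i,K_i^{\pm1}$ for $i=0,1$. The $K_i$ are grouplike, and
$$
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
$$
The generators with index $i$ generate a copy $U_i$ of $U_q(\mathfrak{sl}_2)$.

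Let $W$ be the $U_1$-module with basis $w_+,w_-$, where $K_1w_\pm=q^{\pm1}w_\pm$, $E_1w_-=w_+$ and $F_1w_+=w_-$. It becomes a $U$-module $W(\zeta)$ if we set
$$
E_0=\zeta F_1,\qquad F_0=\zeta^{-1}E_1,\qquad K_0=K_1^{-1}.
$$

Fix a level $\ell\ge1$. For $0\le m\le\ell$, let $V_m$ be the irreducible integrable module whose highest weight vector $u_m$ satisfies $K_1u_m=q^mu_m$ and $K_0u_m=q^{\ell-m}u_m$. Thus
\begin{equation}\label{integrable}
F_1^{m+1}u_m=F_0^{\ell-m+1}u_m=0 .
\end{equation}
There is a grading $V_m=\bigoplus_{D\ge0}V_m[D]$ in which $F_0$ has degree $1$, $E_0$ has degree $-1$, and $U_1$ has degree $0$. The piece $V_m[0]$ is the irreducible $U_1$-module of dimension $m+1$. Write $\widehat V_m=\prod_DV_m[D]$.

We use the following result of Date, Jimbo and Okado \cite{DJO}.

\begin{theorem}\label{djo}
Send a $U$-linear map $\Phi:V_m\to\widehat V_{m'}\otimes W(1)$ to the coefficient $w\in W$ of $u_{m'}$ in $\Phi(u_m)$. This is a bijection onto the space of $w$ with
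$$
K_1w=q^{m-m'}w,\qquad E_1^{m'+1}w=E_0^{\ell-m'+1}w=0 .
$$
\end{theorem}

If $m=m'\pm1$ and $0\le m,m'\le\ell$, then $w_\pm$ satisfies these conditions. Let $\Phi_d$ be the part of the resulting map that raises degrees by $d$. Comparing degrees shows that the formal series $\Phi(\zeta)=\sum_d\Phi_d\zeta^d$ intertwines $V_m$ with $V_{m'}\otimes W(\zeta)$, coefficient by coefficient. Moreover, $\Phi_0$ restricts to a nonzero $U_1$-linear map
\begin{equation}\label{top}
V_m[0]\longrightarrow V_{m'}[0]\otimes W .
\end{equation}

\subsection{One vector for each path}
Let $\tau_1,\dots,\tau_{n-1}$ be indeterminates, let $\mathbb K$ be the fraction field of $\QQ(q)[[\tau]]$, and put $\zeta_j=\tau_1\cdots\tau_{j-1}$, so that $\zeta_1=1$. Consider the module
$$
\mathbf W=W(\zeta_1)\otimes\dots\otimes W(\zeta_n)
$$
over $\mathbb K$. Let $w_S$ be the basis vector with $w_-$ in the positions belonging to $S$ and $w_+$ elsewhere. Let $\mathbf W_s$ be the span of the $w_S$ with $|S|=s$.

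\begin{lemma}\label{vectors}
The space of $\psi\in\mathbf W_s$ with $E_1^\alpha\psi=F_0^\beta\psi=0$ has dimension at least $c_s(\alpha,\beta)$.
\end{lemma}

\begin{proof}
We may assume that an admissible path exists, so that $\ell:=h-2\ge1$. Given such a path $P$, put $m_j=P_j-1\in[0,\ell]$, and choose
$$
\Phi^j(\zeta_j):V_{m_j}\longrightarrow V_{m_{j-1}}\otimes W(\zeta_j)
$$
as above. For the moment treat the $\zeta_j$ as independent formal variables. Apply $\Phi^n,\dots,\Phi^1$ successively to $u_{m_n}$, each acting on the first tensor factor. This gives a formal series $\Psi$ with coefficients in $V_{m_0}\otimes W^{\otimes n}$, annihilated by $E_0$ and $E_1$.

The term that passes through degree $D_j$ in $V_{m_j}$, where $D_n=0$, carries the monomial
$$
\prod_{j=1}^n\zeta_j^{D_{j-1}-D_j}=\zeta_1^{D_0}\prod_{j=1}^{n-1}(\zeta_{j+1}/\zeta_j)^{D_j}.
$$
So after we substitute $\zeta_j=\tau_1\cdots\tau_{j-1}$, the component of $\Psi$ in each $V_{m_0}[D]\otimes W^{\otimes n}$ is a power series in $\tau$. Let $\xi$ be the functional on $V_{m_0}$ that takes the coefficient of $u_{m_0}$, and put
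$$
\psi_P=(\xi\otimes1)\Psi .
$$
Its weight for $U_1$ is $m_n-m_0=n-2s$, so it lies in $\mathbf W_s$.

Apply $\xi E_i^r\otimes1$ to the equation $(E_i\otimes1+K_i\otimes E_i)\Psi=0$. Since $\xi E_i^r$ is supported on a single weight space, induction on $r$ gives
\begin{equation}\label{recursion}
(\xi E_i^r\otimes1)\Psi=\pm q^{*}E_i^r\psi_P
\end{equation}
for some power $q^*$ of $q$. That weight space is spanned by $F_i^ru_{m_0}$. By \eqref{integrable},
$$
E_1^\alpha\psi_P=0,\qquad E_0^{h-\alpha}\psi_P=0 .
$$

Put $N=n-2s$. The vector $\psi_P$ has weight $-N$ for $U_0$, and $h-\alpha=N+\beta$. Decompose $\mathbf W$ into irreducible $U_0$-modules. The second equation says that $\psi_P$ has components only in summands of highest weight less than $N+2\beta$. These have no vectors of weight $-N-2\beta$, so $F_0^\beta\psi_P=0$.

It remains to prove that the $\psi_P$ are independent, and it suffices to do so at $\tau=0$. There $\psi_P$ becomes $(\xi\otimes1)\Psi^0_P$, where $\Psi^0_P\in V_{m_0}[0]\otimes W^{\otimes n}$ is the image of $u_{m_n}$ under the composite of the maps \eqref{top}. Decompose this tensor product by the Clebsch--Gordan rule, one factor $W$ at a time. The summands are indexed by paths, and $\Psi^0_P$ is a highest weight vector of the summand indexed by $P$. Thus the $\Psi^0_P$ are independent. Finally, $\xi\otimes1$ is injective on the vectors annihilated by $E_1$ of a given weight. Indeed, \eqref{recursion} with $i=1$ holds for any such vector, and the functionals $\xi E_1^r$ span the dual of $V_{m_0}[0]$.
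\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
The coproduct gives
\begin{align*}
E_1w_S&=\sum_{j\in S}q^{\,j-1}\,q^{-2|S\cap[1,j-1]|}\,w_{S\setminus j},\\
F_0w_S&=\sum_{j\in S}\zeta_j^{-1}q^{\,n-j}\,q^{-2|S\cap[j+1,n]|}\,w_{S\setminus j}.
\end{align*}
In $A_v$ we have, for $j\notin T$,
$$
x_jx_T=v^{|T\cap[1,j-1]|}x_{T\cup j},\qquad
x_Tx_j=v^{|T\cap[j+1,n]|}x_{T\cup j}.
$$
Take $v=q^{-2}$, and identify $\mathbf W$ with the dual of $A_v$ by making the $w_S$ dual to the $x_S$. Then $E_1$ is the transpose of left multiplication by $e_1(y)$, and $F_0$ is the transpose of right multiplication by $e_1(y')$, where
$$
y_j=q^{j-1},\qquad y'_j=\zeta_j^{-1}q^{n-j}.
$$
Since $v$ is transcendental, \eqref{divided} gives $R_\alpha(y)=e_1(y)^\alpha A$ and $L_\beta(y')=Ae_1(y')^\beta$. Lemma~\ref{vectors} therefore shows that $\dim Q(y'/y)_s\ge c_s(\alpha,\beta)$.

In general, $Q(z)_s$ is the cokernel of a fixed matrix with $\binom ns$ rows and entries in $\ZZ[v,z]$. Its rank is unchanged when all the $z_j$ are multiplied by one nonzero scalar. At the point just considered, $v$ and the ratios $z_{j+1}/z_j$ are algebraically independent over $\QQ$. Hence all minors of size $\binom ns-c_s(\alpha,\beta)+1$ vanish in $\ZZ[v,z]$. They then vanish under every specialization.
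\end{proof}

\section{Pairs of skew forms}\label{pairs}

We now take $v=-1$ and assume that $\FF$ is algebraically closed. Put
$$
f_z=e_2(z)=\sum_{i<j}z_iz_jx_ix_j .
$$
An alternating matrix of even size with all entries above the diagonal equal to $1$ has Pfaffian $1$. Thus $f_z^{(r)}=e_{2r}(z)$. By \eqref{divided}, $e_{2r+1}(z)=e_1(z)e_{2r}(z)$. It follows that
\begin{equation}\label{special}
Q(z)=\Lambda/\bigl(J_a(f_{\mathbf 1})+J_b(f_z)\bigr)\qquad\text{for }\alpha=2a,\ \beta=2b.
\end{equation}
This reflects a fact familiar from the theory of spin chains: at a fourth root of unity, the divided squares of the generators of $U$ are quadratic in fermions (see \cite{DFM}).

\begin{proposition}\label{dense}
If $Z\subset\FF^n$ is a dense open set, then the $\GL_n$-translates of the pairs $(f_{\mathbf 1},f_z)$, $z\in Z$, are dense in the space of all pairs of $2$-forms. If $n$ is odd, the orbit of the pair \eqref{kron} is open.
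\end{proposition}

The normal forms used in the proof are classical. We derive them in order to cover characteristic $2$.

\begin{proof}
Regard $2$-forms as alternating forms on an $n$-dimensional space $M$.

\emph{The case $n=2k$.} Suppose that $f$ is nondegenerate and that the monic polynomial $\Pf(g+\lambda f)/\Pf(f)$ has $k$ distinct roots. For each root, the radical of $g+\lambda f$ has dimension at least $2$. These radicals are eigenspaces of $f^{-1}g$, and they are mutually orthogonal for both forms. So they split $M$ into $k$ planes, and the polynomial determines the pair up to $\GL_n$.

For $(f,g)=(f_{\mathbf 1},f_z)$, the coefficient of $\lambda^{k-r}$ is the coefficient of $x_{[1,n]}$ in $e_{2r}(z)e_{n-2r}$. It has the form $\sum_{|I|=2r}\pm z_I$, with lexicographic leading monomial $z_1\cdots z_{2r}$. For $r=1,\dots,k$ these monomials are multiplicatively independent, so the coefficients are algebraically independent. Thus a general monic polynomial arises from some $z\in Z$.

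\emph{The case $n=2k+1$.} Identify $\Lambda_{n-1}$ with $M$, and put $p_r=f^{(k-r)}g^{(r)}$ for $0\le r\le k$. The vector of submaximal Pfaffians
$$
p(\lambda)=(f+\lambda g)^{(k)}=\sum_r\lambda^rp_r
$$
lies in the radical of $f+\lambda g$, and spans it when it is nonzero. Let $\Omega$ be the open set of pairs for which $p_0,\dots,p_k$ are independent. We will show that $(f_{\mathbf 1},f_z)\in\Omega$ for general $z$, and that every pair in $\Omega$ is equivalent to \eqref{kron}.

For $(f_{\mathbf 1},f_z)$, the $i$-th coordinate of $p_r$ is $\sum\pm z_I$, summed over the $I$ with $|I|=2r$ and $i\notin I$. Its leading monomial is $z_1\cdots z_{2r}$ if $i>2r$, and is smaller otherwise. In the minor formed by the coordinates $i=1,3,\dots,2k+1$, the diagonal term therefore has a strictly larger leading monomial than every other term. So this minor is nonzero.

Now let $(f,g)\in\Omega$, and let $B$ be the span of the $p_r$. For $\lambda\ne\mu$, the vectors $p(\lambda)$ and $p(\mu)$ are orthogonal for both $f+\lambda g$ and $f+\mu g$. Hence $B$ is isotropic for $f$ and $g$. Comparing coefficients of $\lambda$ gives
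$$
f(p_0,\cdot)=0,\qquad f(p_r,\cdot)=-g(p_{r-1},\cdot)\quad(1\le r\le k),\qquad g(p_k,\cdot)=0 .
$$
Since $p_0$ spans the radical of $f$, the functionals $f(p_r,\cdot)$ with $r\geq1$ form a basis of $(M/B)^*$. Lift the dual basis to $b_1,\dots,b_k\in M$.

Replacing each $b_i$ by $b_i+\sum_r\gamma_{i,r}p_r$ changes $f(b_i,b_j)$ and $g(b_i,b_j)$ by
$$
\gamma_{i,j}-\gamma_{j,i}\qquad\text{and}\qquad\gamma_{j,i-1}-\gamma_{i,j-1}.
$$
Form a graph whose vertices are the unknowns $\gamma_{i,r}$ and whose edges are these differences, for $i<j$. The two kinds of edges are given by the involutions $(i,r)\mapsto(r,i)$ and $(i,r)\mapsto(r+1,i-1)$. Their composite is a nonzero translation, so the graph has no cycles. The differences can therefore be prescribed arbitrarily, and we can make the span of the $b_i$ isotropic for both forms. After adjusting the signs of the basis vectors, the pair is \eqref{kron}.
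\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{basis} and \eqref{special}, the pair $(f_{\mathbf 1},f_z)$ has the asserted Hilbert function for all $z$ in a dense open set. So do its $\GL_n$-translates. By Proposition~\ref{dense}, they meet the dense open set of pairs on which the Hilbert function takes its generic value.
\end{proof}

\section{Values and consequences}\label{values}

\begin{remark}
Let $\chi_s$ be the coefficient of $t^s$ in $(1+t)^n(1-t^\alpha)(1-t^\beta)$. If $h\le\max(\alpha,\beta)$, then $c_s(\alpha,\beta)=0$. Otherwise the reflection principle gives
\begin{align*}
c_s(\alpha,\beta)&=\sum_{j\in\ZZ}\left[\binom n{s+jh}-\binom n{s-\alpha+jh}\right]\\
&=\chi_s+\chi_{s-h}+\chi_{s-2h}+\cdots .
\end{align*}
In this range the naive value $\chi_s$ is correct for $3s<n+\alpha+\beta$, and it is too small by one when $3s=n+\alpha+\beta$. Here are some of the Hilbert functions in Theorem~\ref{main}.
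\begin{center}
\begin{tabular}{|c|l|l|}\hline
$(a,b)$ & $n=7$ & $n=9$\\ \hline
$(1,1)$ & $1,7,19,21,1$ & $1,9,34,66,55,1$\\
$(1,2)$ & $1,7,20,28,13$ & $1,9,35,75,89,34$\\
$(2,2)$ & $1,7,21,35,33,8$ & $1,9,36,84,124,108,21$\\ \hline
\end{tabular}
\end{center}
\end{remark}

\begin{corollary}
Let $n$ be odd, let $\Lambda_\ZZ$ be the exterior algebra over $\ZZ$, and let $f,g$ be the forms \eqref{kron}. Then the part of degree $s$ of $\Lambda_\ZZ/(J_a(f)+J_b(g))$ is a free abelian group of rank $c_s(2a,2b)$.
\end{corollary}

\begin{proof}
The pair \eqref{kron} has an open orbit over every algebraically closed field. By Theorem~\ref{main}, our finitely generated abelian group has dimension $c_s(2a,2b)$ after tensoring with any field.
\end{proof}

A pair $f,g$ defines a two-step nilpotent Lie algebra $\mathfrak n=M\oplus\FF^2$, with $\FF^2$ central and $[u,u']=(f(u,u'),g(u,u'))$ for $u,u'\in M$. For a single nondegenerate form one gets a Heisenberg algebra, whose Betti numbers were found by Santharoubane \cite{Sa}.

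\begin{corollary}
Suppose that $\FF$ has characteristic $0$ and that $f,g$ are general. Put $c_s=c_s(2,2)$, and let $\chi_s$ be as above with $\alpha=\beta=2$. Then, for $0\le m\le n+2$,
$$
\dim H^m(\mathfrak n)=c_m+c_{m+1}+c_{n+2-m}+c_{n+3-m}-\chi_{m+1}.
$$
\end{corollary}

\begin{proof}
The Chevalley--Eilenberg complex is the direct sum of the Koszul complexes
$$
\Lambda_{s-4}\longrightarrow\Lambda_{s-2}^{\oplus2}\longrightarrow\Lambda_s
$$
on $f,g$, placed in cohomological degrees $s-2,s-1,s$. The cokernel on the right has dimension $c_s$. By the perfect pairing $\Lambda_j\times\Lambda_{n-j}\to\Lambda_n$, the kernel on the left has dimension $c_{n+4-s}$. The middle homology therefore has dimension $c_s+c_{n+4-s}-\chi_s$. Add the contributions of $s=m,m+1,m+2$.
\end{proof}

\begin{remark}
Two natural problems are not solved here. In small characteristic we do not determine the Hilbert function for the ordinary powers $(f^a,g^b)$, which is different by Example 3. Nor does the method apply to three or more general forms, since it uses one left ideal and one right ideal of $A_v$.
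\end{remark}

\end{document}
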